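\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\real}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\snr}{\mathsf{snr}}
\newcommand{\dH}{\mathsf{d}_{\mathsf{H}}}
\newcommand{\ML}{\mathsf{ML}}
\newcommand{\Pihat}{\widehat{\Pi}}
\newcommand{\Piml}{\widehat{\Pi}_{\mathsf{ML}}}
\newcommand{\Pinw}{\widehat{\Pi}_{\mathsf{NW}}}
\newcommand{\Perm}{\mathcal{P}_n}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\Sset}{\mathcal{S}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Linear Regression with an Unknown Permutation:\\ The Probability of Recovery in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study recovery of the permutation matrix $\Pi^*$ from $y=\Pi^*Ax^*+w$, where $A$ is an $n\times d$ standard Gaussian matrix, $x^*$ is unknown and $w$ is Gaussian noise. The sharp threshold was previously known only for $d=o(n)$, and there only to the level of its exponent. We determine the minimax probability of exact recovery up to an additive $o(1)$, uniformly over all $1\le d\le n-1$ and all signal-to-noise ratios. It is the product of a Poisson factor and a Gaussian factor. In particular, the critical value of $\log\mathsf{SNR}/\log n$ is $\max\{4,\,2n/(n-d)\}$. An estimator with no tuning parameter attains the optimal probability. Maximum likelihood attains the critical exponent, but when $d=\rho n$ with $\rho>1/2$ it needs an SNR that is larger by the factor $(1-\rho)e^{\rho/(1-\rho)}$. For $d\gg n/\log n$, we also show that approximate recovery has an all-or-nothing transition.
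\end{abstract}

\section{Introduction}

When responses have become detached from their covariates, as happens in record linkage, target tracking and de-anonymization, linear regression acquires a combinatorial unknown. The basic model is
\begin{align}
y=\Pi^*Ax^*+w, \label{model}
\end{align}
with a known design $A\in\real^{n\times d}$, an unknown vector $x^*\in\real^d$, an unknown permutation matrix $\Pi^*$, and noise $w\sim\mathcal N(0,\sigma^2I_n)$. This paper asks how large $\snr:=\|x^*\|^2/\sigma^2$ must be for $\Pi^*$ to be recoverable when $A$ is Gaussian.

Pananjady, Wainwright and Courtade~\cite{PWC} proved that the maximum likelihood estimator (MLE) succeeds once $\log\snr\ge c\,\frac{n}{n-d}\log n$, for an unspecified constant $c$. They also proved that every estimator fails when $\snr\le n^{2-\delta}$. Their converse reveals $x^*$ to the estimator, so it does not depend on $d$. They conjectured that the factor $n/(n-d)$ is nevertheless necessary. We prove this, and find the limiting probability of recovery for every $d<n$.

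\subsection{Related work}

\subsubsection{Latent vector estimation}
Unnikrishnan, Haghighatshoar and Vetterli~\cite{UHV} showed that without noise, $n\ge2d$ generic measurements determine every $x^*$. Hsu, Shi and Sun~\cite{HSS} gave a lattice algorithm for the noiseless Gaussian model, and lower bounds for estimating $x^*$ in noise. Recently, Gong, Wu and Xu~\cite{GWX} studied detection in the model~\eqref{model}, and found an all-or-nothing transition for estimating $x^*$ in low dimensions. It occurs at noise levels far above those at which $\Pi^*$ can be recovered.

\subsubsection{Latent permutation estimation}
If $x^*$ is known, then the problem is a one-dimensional planted matching problem. Kunisky and Niles-Weed~\cite{KNW} and Wang, Wu, Xu and Yolou~\cite{WWXY} located its thresholds at $\snr\asymp n^4$ for exact recovery and at $\snr\asymp n^2$ for almost exact recovery, which means recovery with $o(n)$ errors.

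The closest work to ours is by Lufkin, Wu and Xu~\cite{LWX}. For unknown $x^*$ and $d=o(n)$, they proved that the MLE achieves exact recovery when $\snr\ge n^{4+\epsilon}$, and almost exact recovery when $\snr\ge n^{2+\epsilon}$. They left the regime $d=\rho n$ open, and conjectured that the threshold there depends on $\rho$.

We borrow several ideas. The reduction to a random projection comes from~\cite{PWC}. The separate treatment of near and far permutations, and the use of cycle decompositions, follow~\cite{WWXY,LWX}. Our converses use the change of measure that is standard in channel coding~\cite{VH,PPV}, and the Gaussian factor in our formula is an analogue of channel dispersion. An all-or-nothing transition for sparse regression was established by Reeves, Xu and Zadik~\cite{RXZ}.

\subsection{Contributions}
Our main result is a formula for the minimax probability of exact recovery, valid for all $d<n$ and all values of the SNR. It answers the questions of~\cite{PWC,LWX} just described. Even for $d=o(n)$ it is new, since it replaces the slack $n^\epsilon$ by the exact critical window. The optimum is attained by a new estimator, which weighs the residual of each permutation against the norm of its fitted coefficient vector. We also locate the transition of the MLE, which turns out to be suboptimal in high dimensions, and the transition for approximate recovery.

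\subsection{Organization}
Section~\ref{sec:setting} fixes notation and defines the estimators. Section~\ref{sec:results} states the results, and Section~\ref{sec:proofs} proves them. The appendix contains estimates on Gaussian matrices and on permuted random vectors.

\section{Background and problem setting}\label{sec:setting}

\subsection{Notation}
Throughout,
\[
k:=n-d\in\{1,\dots,n-1\}.
\]
We write $\Perm$ for the set of $n\times n$ permutation matrices, $\dH$ for the Hamming distance between permutations, $\|\cdot\|$ for the Euclidean and operator norms, $A^\dagger$ for the pseudoinverse, and $\Phi$ for the standard normal distribution function. Logarithms are natural.

Limits are taken as $n\to\infty$ along an arbitrary sequence of the other parameters, so all error terms are uniform in the stated ranges. We assume that $n$ is large and pass to subsequences freely. The abbreviation w.h.p.\ means with probability $1-o(1)$, and $O_P,o_P$ denote orders in probability. The letters $c,C$ denote positive constants that may change from line to line.

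\subsection{Formal problem setting and permutation recovery}
The entries of $A$ are i.i.d.\ $\mathcal N(0,1)$ and independent of $w$. The parameters $\Pi^*$ and $x^*\ne0$ are fixed and unknown.

\paragraph{Exact permutation recovery} The minimax probability of exact recovery at level $s>0$ is
\[
p^*(s):=\sup_{\Pihat}\ \inf_{\Pi^*\in\Perm,\ \|x^*\|^2\ge s\sigma^2}\Pr\{\Pihat=\Pi^*\}.
\]
The supremum is over all estimators based on $(y,A)$, which may use $s$ and $\sigma$. By scaling, $p^*(s)$ does not depend on $\sigma$. It is nondecreasing in $s$.

\paragraph{Estimators} For $\Pi\in\Perm$, let $\widehat x_\Pi=(\Pi A)^\dagger y$ be the least squares fit, and let $\widehat w_\Pi=y-\Pi A\widehat x_\Pi$ be its residual. The MLE $\Piml$ minimizes $\|\widehat w_\Pi\|$. We define the \emph{norm-weighted estimator} by
\begin{align}
\Pinw:=\arg\min\Big\{\|\widehat w_\Pi\|^{\,n-d}\,\|\widehat x_\Pi\|^{\,d}\ :\ \Pi\in\Perm,\ \|\widehat w_\Pi\|^2\le\tfrac12\|y\|^2\Big\}. \label{nw}
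\end{align}
Ties are broken uniformly at random, and all permutations are tied if none is feasible. Neither estimator uses $\sigma$ or $\|x^*\|$.

\section{Main results}\label{sec:results}

\subsection{Statistical limits of exact permutation recovery}
Define two critical values of the SNR,
\begin{align}
s_\ML:=\Big((n!)^2\Big(\frac nd\Big)^d\Big)^{1/k},\qquad s_*:=\frac nk\,e^{-d/k}\,s_\ML. \label{crit}
\end{align}
Since $(1+d/k)e^{-d/k}\le1$, Stirling's formula gives
\begin{align}
(n/5)^{2n/k}\le s_*\le s_\ML\le n^{2n/k}. \label{size}
\end{align}
For $s>0$, set
\[
\mu(s):=\frac{n^2}{2\pi}\sqrt{\frac{n}{ks}},\qquad Z_*(s):=\frac{k\log(s/s_*)}{\sqrt{2(n+k)}},\qquad \Psi(s):=e^{-\mu(s)}\,\Phi\big(Z_*(s)\big).
\]

\begin{theorem}\label{thm:ach}
Uniformly over $1\le d<n$ and over $\Pi^*,x^*,\sigma$, we have
$\Pr\{\Pinw=\Pi^*\}\ge\Psi(\snr)-o(1)$.
\end{theorem}

No estimator does better in the minimax sense.

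\begin{theorem}\label{thm:conv}
Uniformly over $1\le d<n$ and $s>0$, we have $p^*(s)\le\Psi(s)+o(1)$.
\end{theorem}

Since $\Psi$ is increasing, the two theorems combine into the following statement.

\begin{corollary}\label{cor:main}
Uniformly over $1\le d<n$ and $s>0$,
\[
p^*(s)=\exp\Big(-\frac{n^{5/2}}{2\pi\sqrt{(n-d)\,s}}\Big)\;\Phi\Big(\frac{(n-d)\log(s/s_*)}{\sqrt{2(2n-d)}}\Big)+o(1).
\]
In particular, $p^*(s)\to1$ if and only if $s/n^4\to\infty$ and $(n-d)\log(s/s_*)/\sqrt n\to+\infty$.
\end{corollary}

For the last assertion, note that $\mu(s)\asymp n^2/\sqrt s$ when $k\ge n/3$. When $k<n/3$, the condition $s\ge s_*$ already gives $s\ge(n/5)^6$ and $\mu(s)\to0$.

The two factors correspond to two kinds of error. The quantity $\mu$ is the mean number of transpositions of nearly equal responses that improve the fit. The Gaussian factor is the probability that no permutation far from the truth fits better by accident. The first obstruction dominates when $d<n/2$, and the second when $d>n/2$.

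\subsection{Limits of maximum likelihood}
The MLE obeys a formula of the same form, with a different critical value and a different window. Let
\[
Z_\ML(s):=\frac{k\log(s/s_\ML)}{\sqrt{2k(n+k)/n}}.
\]

\begin{theorem}\label{thm:ml}
If $k+|Z_\ML(\snr)|\to\infty$, then
$\Pr\{\Piml=\Pi^*\}=e^{-\mu(\snr)}\,\Phi\big(Z_\ML(\snr)\big)+o(1)$.
\end{theorem}

The hypothesis excludes only the case in which $n-d$ is bounded and $\snr\asymp s_\ML$. Combining the three theorems with~\eqref{size} gives the sharp exponent in Theorem~1 of~\cite{PWC}, with a matching converse.

\begin{corollary}
Fix $\epsilon\in(0,1)$ and let $\Gamma:=\max\{4,\,2n/(n-d)\}$, where $1\le d<n$ is arbitrary. If $\snr\ge n^{(1+\epsilon)\Gamma}$, then $\Piml=\Pinw=\Pi^*$ w.h.p. If $s\le n^{(1-\epsilon)\Gamma}$, then $p^*(s)\to0$.
\end{corollary}

Beyond the exponent, the two estimators differ. For $d=\rho n$ with $\rho>1/2$ fixed, both have thresholds that are sharp up to a factor $1+o(1)$, namely
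\[
s_\ML\sim\rho^{-\rho/(1-\rho)}\Big(\frac ne\Big)^{2/(1-\rho)}\qquad\text{and}\qquad s_*=\frac{s_\ML}{(1-\rho)\,e^{\rho/(1-\rho)}}.
\]
The ratio $s_\ML/s_*$ is about $5$ at $\rho=3/4$ and about $810$ at $\rho=9/10$. It equals $e^{n-1}/n$ when $d=n-1$. The reason is that a permutation that fits by accident typically has $\|\widehat x_\Pi\|^2\approx\|x^*\|^2/(1-\rho)$, and the MLE ignores this evidence.

\subsection{Limits of approximate permutation recovery}
The value $s_*$ also governs approximate recovery.

\begin{theorem}\label{thm:approx}
\begin{enumerate}
\item[(a)] If $\snr/n^2\to\infty$ and $Z_*(\snr)\to+\infty$, then $\dH(\Pinw,\Pi^*)=o_P(n)$.
\item[(b)] Suppose that $d\log n/n\to\infty$ and $s\le e^{-\delta n/k}s_*$ for a fixed $\delta>0$. Then for every estimator $\Pihat$, there are $\Pi^*$ and $x^*$ with $\snr\ge s$ such that $\EE[n-\dH(\Pihat,\Pi^*)]=o(n)$.
\end{enumerate}
\end{theorem}

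By~\eqref{size}, we have $s_*/n^2\to\infty$ exactly when $d\log n/n\to\infty$. In that range, the best achievable fraction of correct matches therefore jumps from $0$ to $1$ at $s_*$. For $d=\rho n$, the jump has exponent $2/(1-\rho)$, for every $\rho\in(0,1)$. When $d=O(n/\log n)$, part~(a) applies as soon as $\snr/n^2\to\infty$, and this condition is necessary even if $x^*$ is known~\cite[Theorem~3]{WWXY}.

\section{Proofs of main results}\label{sec:proofs}

We begin with notation that is common to all the proofs. Both estimators are equivariant under permutations and invariant under scaling of $y$ and rotation of the coefficient space. We may therefore take $\Pi^*=I$ and $x^*=e_1$, so that $\snr=\sigma^{-2}$. Write
\[
A=[\,a\ \ B\,],\qquad y=a+\sigma g,\qquad \theta=y/\|y\|,
\]
where $g$ is standard Gaussian. The vector $\theta$ is uniform on the sphere. Let $P$ be the projection onto $\mathrm{range}(A)^\perp$, which has rank $k$. Then $U:=\|a\|^2\sim\chi^2_n$ and $V:=\|Pg\|^2\sim\chi^2_k$ are independent. For a unit vector $v$, put
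\[
R(v):=\|Pv\|,\qquad X(v):=\sqrt n\,\|A^\dagger v\|.
\]
Let $H:=n^n/(k^kd^d)\ge1$ and $M:=(s_*/s_\ML)^{k/2}=(n/k)^{k/2}e^{-d/2}$, and define the scores
\[
F_\ML(v):=n!\,H^{1/2}R(v)^k=\Big(\frac{s_\ML\,nR(v)^2}{k}\Big)^{k/2},\qquad
F_*(v):=\begin{cases}M\,X(v)^dF_\ML(v)&\text{if }R(v)^2\le\frac12,\\ +\infty&\text{otherwise.}\end{cases}
\]
Then $\Piml^\top$ minimizes $F_\ML(\Pi\theta)$ over $\Pi$, and $\Pinw^\top$ minimizes $F_*(\Pi\theta)$. The normalization is chosen so that roughly $z$ permutations have score below $z$ by accident.

We use two conditions, each of which is required to hold for some constant $K$:
\begin{align}
\sigma&\le(K/n)^{n/k}, \tag{C1}\label{C1}\\
\sigma&\le Kn^{-2}. \tag{C2}\label{C2}
\end{align}
By~\eqref{size}, condition~\eqref{C1} holds if $Z_*(\snr)$ or $Z_\ML(\snr)$ is bounded below. Condition~\eqref{C2} holds if $\mu(\snr)$ is bounded. Each condition implies $\sigma=O(1/n)$. If $k<n/3$, then~\eqref{C1} implies $\sigma=O(n^{-3})$ and hence $\mu(\snr)\to0$.

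By Appendix~\ref{app:gauss} and the inequality $\|\theta-a/\|a\|\|\le2\sigma\|g\|/\|a\|$, the event
\[
\Ev:=\big\{\|A\|\le3\sqrt n,\ \ \|\theta-a/\|a\|\|\le3\sigma\big\}
\]
holds w.h.p. If $k\ge n/3$, then also $\|A^\dagger\|\le10/\sqrt n$ w.h.p. When $\|A\|\le3\sqrt n$ and $R(v)^2\le1/2$, we have $3X(v)\ge\|AA^\dagger v\|\ge1/\sqrt2$. Consequently,
\begin{align}
X(v)\ge1/5\qquad\text{and}\qquad F_\ML(v)\le9^dF_*(v). \label{compare}
\end{align}
Finally, the density of $\theta_i-\theta_j$ is at most $C\sqrt n$, so for every $u>0$,
\begin{align}
\EE\,\#\{i<j:|\theta_i-\theta_j|\le u\}\le Cn^{5/2}u. \label{gaps}
\end{align}
In particular, w.h.p.
\begin{align}
\|\Pi\theta-\theta\|\ge n^{-11/4}\qquad\text{for all }\Pi\ne I. \label{mingap}
\end{align}

\subsection{Proof of Theorem~\ref{thm:ach}}\label{sec:ach}
The proof rests on four lemmas. The first computes the score of the true permutation.

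\begin{lemma}\label{lem:true}
If $\sigma=O(1/n)$, then
\begin{align}
2\log F_\ML(\theta)=-k\log(\snr/s_\ML)+(V-k)-\tfrac kn(U-n)+O_P(1). \label{trueml}
\end{align}
If~\eqref{C1} holds, then
\begin{align}
2\log F_*(\theta)=-k\log(\snr/s_*)+(V-k)-(U-n)+O_P(1). \label{truestar}
\end{align}
\end{lemma}

The second shows that if this score is small, then every competitor is very close to the truth. Set $C_0:=200$.

\begin{lemma}\label{lem:loc}
Assume~\eqref{C1} and $n\sigma\to0$, and let $r:=(8C_0)^{n/k}\sigma$. Suppose that either $F=F_*$ and $z_0=\exp(-2n^{1/3})$, or $F=F_\ML$ and $z_0\exp(k^{1/3})\to0$. Then $nr\to0$, and the following holds w.h.p.: if $F(\theta)\le z_0$, then every $\Pi$ with $F(\Pi\theta)\le F(\theta)$ satisfies $\|\Pi\theta-\theta\|\le2r$.
\end{lemma}

The last two lemmas reduce the comparison with close competitors to a sorting problem, and solve that problem. Writing $R=R(\theta)$, define a unit vector $\omega\perp\theta$ by
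\[
P\theta=R^2\theta+R\sqrt{1-R^2}\;\omega .
\]
Let $\Ord(u)$ be the event that the coordinates of $\theta-u\omega$ are in the same order as those of $\theta$. Put $t:=\sigma\sqrt{n/k}$, so that $\mu(\snr)=n^2t/(2\pi)$.

\begin{lemma}\label{lem:local}
Assume~\eqref{C2} and $k\ge n/3$, and fix $\delta\in(0,1/2)$. Write $\xi=\Pi\theta-\theta$. The following hold w.h.p.
\begin{enumerate}
\item[(a)] If $\Ord((1+\delta)t)$ occurs, then $R(\Pi\theta)^2-R(\theta)^2\ge\frac\delta{10}\|\xi\|^2$ for every $\Pi$ with $\|\xi\|\le n^{-7/4}$.
\item[(b)] If $\Ord((1-\delta)t)$ fails, then $R(\Pi\theta)^2-R(\theta)^2\le-\frac\delta{10}\|\xi\|^2$ for some transposition $\Pi$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:order}
The pair $(\theta,\omega)$ is independent of $(U,V,F_\ML(\theta),F_*(\theta))$. If $n^2u$ is bounded, then $\Pr\{\Ord(u)\}=e^{-n^2u/(2\pi)}+o(1)$.
\end{lemma}

Lemmas~\ref{lem:true}--\ref{lem:local} are proved below, and Lemma~\ref{lem:order} in Appendix~\ref{app:order}.

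\begin{proof}[Proof of Theorem~\ref{thm:ach}]
There is nothing to prove if $\mu\to\infty$ or $Z_*\to-\infty$, so we may assume~\eqref{C1} and~\eqref{C2}. We claim that for either choice of $(F,z_0)$ in Lemma~\ref{lem:loc},
\begin{align}
\Pr\{F(\Pi\theta)>F(\theta)\text{ for all }\Pi\ne I\}\ge e^{-\mu(\snr)}\Pr\{F(\theta)\le z_0\}-o(1). \label{criterion}
\end{align}
Suppose that $F(\theta)\le z_0$. By Lemma~\ref{lem:loc}, w.h.p.\ we need only consider $\Pi$ with $\|\xi\|\le2r$. If $k<n/3$, then $r=O(n^{-3})$, so by~\eqref{mingap} there is no such $\Pi\ne I$. The claim follows in this case.

If $k\ge n/3$, then $2r\le n^{-7/4}$. Suppose also that $\Ord((1+\delta)t)$ occurs. W.h.p.\ we have $R(\theta)^2\le2\sigma^2$. When $F=F_*$, the bounds~\eqref{compare} and $\|A^\dagger\|\le10/\sqrt n$ give $X(\Pi\theta)\ge(1-50\|\xi\|)X(\theta)$. Since $2d/k\le4$, Lemma~\ref{lem:local}(a) yields, for both scores,
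\[
\Big(\frac{F(\Pi\theta)}{F(\theta)}\Big)^{2/k}\ge\Big(1+\frac{\delta\|\xi\|^2}{20\sigma^2}\Big)\big(1-50\|\xi\|\big)^4.
\]
For $\Pi\ne I$ the right side exceeds $1$, because $\|\xi\|\to0$ while $\|\xi\|/\sigma^2\ge cn^{5/4}$ by~\eqref{mingap}. By Lemma~\ref{lem:order}, the two events that we assumed are independent, and the second has probability $e^{-(1+\delta)\mu}+o(1)$. Letting $\delta\to0$ proves~\eqref{criterion}.

The variable $(U-n)-(V-k)$ is a sum of $n+k$ independent terms, each distributed as $\pm(\chi_1^2-1)$. By~\eqref{truestar} and the central limit theorem,
\[
\Pr\{F_*(\theta)\le e^{-2n^{1/3}}\}=\Phi(Z_*(\snr))+o(1).
\]
Substituting this into~\eqref{criterion} proves the theorem.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:true}}
When $\sigma=O(1/n)$, we have $\|y\|^2=U+O_P(1)$. Also $R(\theta)^2=\sigma^2V/\|y\|^2$, which is below $1/2$ w.h.p. Hence
\[
2\log F_\ML(\theta)=k\log(s_\ML\sigma^2)+k\log(V/k)-k\log(\|y\|^2/n).
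\]
Now~\eqref{trueml} follows from $k\log(V/k)=V-k+O_P(1)$, which also holds for bounded $k$, and from $n\log(\|y\|^2/n)=U-n+O_P(1)$.

Next, $2d\log X(\theta)=2d\log\|A^\dagger y\|-d\log(\|y\|^2/n)$. By~\eqref{wishart} in the appendix,
\[
\|A^\dagger y-e_1\|=\sigma\|A^\dagger g\|=O_P\big(\sigma\sqrt{n/k}\big).
\]
Under~\eqref{C1}, we have $n\sigma\sqrt{n/k}\le K(K/n)^{n/k-1}\sqrt{n/k}=O(1)$. Thus $d\log\|A^\dagger y\|=O_P(1)$, and~\eqref{truestar} follows. \qed

\subsubsection{Proof of Lemma~\ref{lem:loc}}
We classify permutations by the sine of the angle between $\Pi\theta$ and $\theta$,
\[
\gamma_\Pi:=\sqrt{1-\ip{\Pi\theta}{\theta}^2},
\]
and set $\epsilon_0:=n^{-1/16}$. For $\Sset\subseteq\Perm$ and an interval $J$, let $N_F(z,\Sset,J)$ be the number of $\Pi\in\Sset$ with $\gamma_\Pi\in J$ and $F(\Pi\theta)\le z$. The next lemma is the key estimate.

\begin{lemma}\label{lem:count}
Suppose that $\sigma=O(1/n)$. For all $z>0$ and $\Sset\subseteq\Perm$,
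\begin{align}
\EE\big[N_{F_*}(z,\Sset,(\epsilon_0,1])\,\mathbf 1_\Ev\big]&\le z\,(|\Sset|/n!)^{1/2}\exp(n^{1/3}), \label{farstar}\\
\EE\big[N_{F_\ML}(z,\Perm,(\epsilon_0,1])\,\mathbf 1_\Ev\big]&\le z\exp(k^{1/3}). \label{farml}
\end{align}
For either score and for $6\sigma\le\epsilon\le\epsilon_0$,
\begin{align}
\EE\big[N_F(z,\Perm,(\epsilon,2\epsilon])\,\mathbf 1_\Ev\big]\le z\,C_0^n\,(\epsilon+1/n)^n\,\epsilon^{-k}. \label{near}
\end{align}
\end{lemma}

\begin{proof}
We first average over $B$ with Lemma~\ref{lem:ball}, and then over $\theta$ with Lemma~\ref{lem:angle}. Both lemmas are in the appendix. Let $\widetilde\gamma_\Pi$ be the distance from $\Pi\theta$ to the line spanned by $a$. The projections onto two unit vectors differ in norm by at most the distance between the vectors. Hence the event $\Ev':=\{\|\theta-a/\|a\|\|\le3\sigma\}$ implies $\widetilde\gamma_\Pi\ge\gamma_\Pi-3\sigma$. Note that $\Ev'$ contains $\Ev$ and depends only on $(a,g)$.

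On $\Ev'$, if $\gamma_\Pi>\epsilon_0$, then $\widetilde\gamma_\Pi^{-n}\le\gamma_\Pi^{-n}\exp(Cn^{1/16})$. Lemma~\ref{lem:angle}(b) therefore gives
\begin{align}
\frac1{n!}\sum_{\Pi\in\Sset}\EE\big[\widetilde\gamma_\Pi^{-n}\,\mathbf 1\{\gamma_\Pi>\epsilon_0\}\mathbf 1_{\Ev'}\big]\le(|\Sset|/n!)^{1/2}\exp(Cn^{1/4}\log n). \label{avg}
\end{align}
Together with Lemma~\ref{lem:ball}(b), this proves~\eqref{farstar}. For~\eqref{farml}, Lemma~\ref{lem:ball}(a) leads to the same average with $\Sset=\Perm$ and exponent $-k$ in place of $-n$. By Jensen's inequality and~\eqref{avg}, that average is at most $\exp(n^{1/3}k/n)\le\exp(k^{1/3})$.

If $\gamma_\Pi>\epsilon\ge6\sigma$, then $\widetilde\gamma_\Pi\ge\epsilon/2$ on $\Ev'$. By~\eqref{compare} and Lemma~\ref{lem:ball}(a), the conditional probability of $\{F(\Pi\theta)\le z\}\cap\Ev$ given $(a,g)$ is then at most $18^nz/(n!\,\epsilon^k)$. By Lemma~\ref{lem:angle}(a), the expected number of $\Pi$ with $\gamma_\Pi\le2\epsilon$ is at most $2\cdot2^{n/2}(1+2n\epsilon)^n$. Multiplying these bounds and using $n!\ge(n/e)^n$ proves~\eqref{near}.
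\end{proof}

We can now prove Lemma~\ref{lem:loc}. If $k\ge n/3$, then $r=O(\sigma)$. If $k<n/3$, then~\eqref{C1} gives $r=O(n^{-3})$. In both cases $nr\to0$.

By Lemma~\ref{lem:true} and~\eqref{size}, we have $F(\theta)\le(2n)^n\sigma^k$ w.h.p. Set
\[
z:=\min\{z_0,\,(2n)^n\sigma^k\}\le1.
\]
We show that w.h.p.\ no $\Pi$ with $\gamma_\Pi>r$ has $F(\Pi\theta)\le z$. For $\gamma_\Pi>\epsilon_0$, this follows from~\eqref{farstar} or~\eqref{farml}. We cover the remaining range by the intervals $(\epsilon,2\epsilon]$ with $\epsilon=2^jr\le\epsilon_0$ and $j\ge0$, and apply~\eqref{near} to each.

\paragraph{Case $\epsilon\le1/n$:} The bound~\eqref{near} is at most $(4C_0)^n(\sigma/\epsilon)^k=2^{-n-jk}$. The sum over $j$ tends to zero.

\paragraph{Case $\epsilon>1/n$:} There are $O(\log n)$ such intervals, and for each the bound is at most
\[
z(2C_0)^n\epsilon^d\le z(2C_0)^nn^{-d/16}.
\]
If $d\ge n/2$, this is at most $(2C_0)^nn^{-n/32}$. If $d<n/2$, we use $z\le z^{1/16}\le(2^nn^d(n\sigma)^k)^{1/16}$ to bound it by $(4C_0)^n(n\sigma)^{n/32}$. Either bound is at most $2^{-n}$ for large $n$.

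\medskip
It remains to determine a sign. If $\gamma_\Pi\le r$, then one of $\|\Pi\theta-\theta\|$ and $\|\Pi\theta+\theta\|$ is at most $2r$. Projecting onto the all-ones vector shows that $\|\Pi\theta+\theta\|\ge2|\sum_i\theta_i|/\sqrt n$ for every $\Pi$. Since $\sum_i\theta_i$ is asymptotically standard normal and $r=o(1/n)$, this exceeds $2r$ w.h.p. \qed

\subsubsection{Proof of Lemma~\ref{lem:local}}
Let $S$ be the set of indices $i$ such that $|\theta_i-\theta_j|\le n^{-7/4}$ for some $j\ne i$. By~\eqref{gaps}, $|S|\le n^{4/5}$ w.h.p. Every $\xi=\Pi\theta-\theta$ with $\|\xi\|\le n^{-7/4}$ is supported on $S$. Its projection $\xi'$ onto $a^\perp$ therefore lies in a subspace of dimension at most $n^{4/5}$ that is determined by $(a,g)$.

Given $(a,g)$, the range of $P$ is a uniformly random $k$-dimensional subspace of $a^\perp$. For a fixed unit vector $v\in a^\perp$, concentration on the sphere shows that $\|Pv\|^2$ is within $n^{-1/20}$ of $k/(n-1)$, except with probability $2\exp(-cn^{9/10})$. A union bound over a $1/4$-net of size $9^{n^{4/5}}$ then gives, w.h.p.,
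\[
\|P\xi\|^2=\|P\xi'\|^2=(k/n+o(1))\|\xi'\|^2
\]
uniformly over these $\xi$. Since $\|\Pi\theta\|=\|\theta\|$, we have $\ip\theta\xi=-\|\xi\|^2/2$. On $\Ev$, the component of $\xi$ along $a$ is thus at most $\|\xi\|^2/2+3\sigma\|\xi\|$ in size, so $\|\xi'\|=(1+o(1))\|\xi\|$. Expanding the square and using the definition of $\omega$, we obtain
\begin{align}
R(\Pi\theta)^2-R(\theta)^2=\|P\xi\|^2+2\ip{P\theta}{\xi}=\Big(\frac kn+o(1)\Big)\|\xi\|^2+2b\,\ip\omega\xi, \label{expand}
\end{align}
where $b=R\sqrt{1-R^2}=(1+o_P(1))\,tk/n$. We also have the identity
\begin{align}
\ip{\theta-u\omega}{\theta-\Pi\theta}=\tfrac12\|\xi\|^2+u\ip\omega\xi. \label{rearr}
\end{align}

If $\Ord(u)$ occurs, then~\eqref{rearr} is nonnegative for every $\Pi$, by the rearrangement inequality. With $u=(1+\delta)t$, the right side of~\eqref{expand} is then at least $\frac kn\big(1-\frac1{1+\delta}-o(1)\big)\|\xi\|^2$. This proves~(a).

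If $\Ord(u)$ fails, then~\eqref{rearr} is negative for the transposition of a reversed pair. For that transposition, $\|\xi\|\le2u$. With $u=(1-\delta)t$ this is below $n^{-7/4}$, so~\eqref{expand} applies, and its right side is at most $\frac kn\big(1-\frac1{1-\delta}+o(1)\big)\|\xi\|^2$. This proves~(b). \qed

\subsection{Proof of Theorem~\ref{thm:conv}}\label{sec:conv}
Scale the model so that $\sigma^2=1/s$. We draw $\Pi^*$ uniformly and, independently, draw $x^*$ from the density
\[
f(x)=c_f\exp\big(-L\,\big|\|x\|-r_0\big|\big),\qquad L=n^{3/2},\quad r_0=1+1/n.
\]
The density of $\|x^*\|$ at $u$ is proportional to $(u/r_0)^{d-1}e^{-L|u-r_0|}$. This function is at most $e^{-(L-n)|u-r_0|}$, and its integral is at least $1/L$. It follows that
\begin{align}
c_f\le L/|\mathbb S^{d-1}|\qquad\text{and}\qquad 1\le\|x^*\|\le1+2/n\ \text{ w.h.p.}, \label{prior}
\end{align}
where $|\mathbb S^{d-1}|=2\pi^{d/2}/\Gamma(d/2)$ is the area of the unit sphere. Hence $p^*(s)$ is at most the Bayes probability of success plus $o(1)$.

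In this subsection, $y=Ax^*+w$ denotes the unpermuted response, so the observation is $\Pi^*y$. Conditionally on $x^*$, all the earlier lemmas apply, with noise level $\sigma/\|x^*\|$ and with $U=\|Ax^*\|^2/\|x^*\|^2$ and $V=\|Pw\|^2/\sigma^2$.

Given $A$, the vectors $Py=Pw$ and $A^\dagger y=x^*+A^\dagger w$ are independent. The density of $y$ given $A$ is therefore
\begin{align}
p(v\mid A)=(2\pi\sigma^2)^{-k/2}\,e^{-\|Pv\|^2/(2\sigma^2)}\,\det(A^\top A)^{-1/2}\,f_A(A^\dagger v), \label{lik}
\end{align}
where $f_A(x)=\EE[f(x-A^\dagger w)\mid A]$. As an average of translates of $f$, the function $f_A$ is at most $c_f$, and its logarithm is $L$-Lipschitz. Let $\ell(v)$ be the ratio of $p(v\mid A)$ to the standard Gaussian density on $\real^n$. The Bayes estimator, with random tie-breaking, is correct only if $\ell(y)\ge\ell(\Pi y)$ for all $\Pi$.

\begin{lemma}\label{lem:info}
If $\sigma=O(1/n)$, then
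\[
2\log\big(\ell(y)/n!\big)\le k\log(s/s_*)+(U-n)-(V-k)+O_P(\log n).
\]
\end{lemma}

\begin{proof}
By~\eqref{prior} and~\eqref{lik},
\[
2\log\ell(y)\le\|y\|^2-V+k\log s+d\log(2\pi)-\log\det(A^\top A)-2\log|\mathbb S^{d-1}|+2\log L.
\]
Here $\|y\|^2=U+O_P(1)$ and $2\log|\mathbb S^{d-1}|=d\log(2\pi e/d)+O(\log n)$. By Appendix~\ref{app:gauss},
\[
\log\det(A^\top A)=\log(n!/k!)+O_P(\log n)=n\log n-k\log k-d+O_P(\log n).
\]
The bound thus equals $U-V+k\log s-\log H+O_P(\log n)$. It remains to substitute $k\log s_*=2\log n!+\log H-d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Suppose first that $\mu(s)\to\infty$ or $Z_*(s)\to-\infty$. Given $K$, increase $s$ to the least $s'$ with $\mu(s')\le K$ and $Z_*(s')\ge-K$. Then $p^*(s)\le p^*(s')$ and $\Psi(s')\le\max\{e^{-K},\Phi(-K)\}$. As $K$ is arbitrary, it suffices to treat the case in which $\mu$ is bounded and $Z_*$ is bounded below. So we assume~\eqref{C1} and~\eqref{C2}.

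Let $\mathbb Q$ be the law under which $y$ is standard Gaussian and independent of $A$. The true law of $(y,A)$ has density $\ell(y)$ with respect to $\mathbb Q$. Under $\mathbb Q$, the observation is independent of $\Pi^*$, so any estimator is correct with probability $1/n!$. Therefore
\[
\Pr\{\text{success and }\ell(y)\le n!/n\}\le1/n.
\]
By Lemma~\ref{lem:info}, outside an event of probability $o(1)$, success implies
\[
\mathcal G:=\big\{(U-n)-(V-k)\ge-k\log(s/s_*)-n^{1/3}\big\}.
\]
This event has probability $\Phi(Z_*(s))+o(1)$. If $k<n/3$, then $\mu(s)\to0$ and the proof is complete.

Now let $k\ge n/3$, and condition on $x^*$ with $1\le\|x^*\|\le1+2/n$. Suppose that $\Ord((1-\delta)t)$ fails, and let $\Pi$ be the transposition given by Lemma~\ref{lem:local}(b). By~\eqref{lik}, w.h.p.
\[
\log\frac{\ell(\Pi y)}{\ell(y)}\ge\frac{\delta\|y\|^2\|\xi\|^2}{20\sigma^2}-L\|A^\dagger\|\,\|y\|\,\|\xi\|\ge\big(c\,\delta n^{9/4}-Cn^{3/2}\big)\|\xi\|>0,
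\]
where we used~\eqref{mingap} and~\eqref{C2}. The Bayes estimator then errs. Hence, outside an event of probability $o(1)$, success implies $\mathcal G\cap\Ord((1-\delta)t)$. By Lemma~\ref{lem:order}, this intersection has probability $e^{-(1-\delta)\mu(s)}\Phi(Z_*(s))+o(1)$. Letting $\delta\to0$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ml}}
Suppose first that $n^2\sigma\to\infty$, so that $\mu\to\infty$. The success probability of the MLE does not depend on $\Pi^*$. It is therefore at most that of the Bayes estimator that knows $x^*$, for uniform $\Pi^*$. This estimator sorts the observations in the order of $a$, and it is correct only if $a+\sigma g$ is ordered like $a$. By~\eqref{poisson} in the appendix, that event has vanishing probability. We may thus assume~\eqref{C2}.

Write $Z=Z_\ML(\snr)$ and $m=2\big(k(1+Z^2)\big)^{1/3}$. By hypothesis, $m\to\infty$ and $m=o\big(\sqrt k\,(1+|Z|)\big)$. The variable $(V-k)-\frac kn(U-n)$ in~\eqref{trueml} has mean zero and variance $2k(n+k)/n$, and it is asymptotically normal if $k\to\infty$. Using Chebyshev's inequality if $|Z|\to\infty$, and the central limit theorem otherwise, we find that for both signs
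\begin{align}
\Pr\{F_\ML(\theta)\le e^{\pm m}\}=\Phi(Z)+o(1). \label{mlclt}
\end{align}

\paragraph{Lower bound:} There is nothing to prove if $Z\to-\infty$. Otherwise~\eqref{C1} holds, and the bound follows from~\eqref{mlclt} and~\eqref{criterion} with $z_0=e^{-m}$.

\paragraph{Upper bound:} The MLE depends only on $(\theta,P)$. Let $\mathbb Q$ be as in Section~\ref{sec:conv}. Under both the true law and $\mathbb Q$, the pair $(\theta,P)$ is invariant in law under the orthogonal group. This group acts transitively on the pairs with a given value of $R=R(\theta)$. The likelihood ratio of $(\theta,P)$ is therefore $p_1(\lambda)/p_0(\lambda)$, where $p_1$ and $p_0$ are the two densities of $\lambda:=\log\frac{R^2}{1-R^2}$.

Under the true law, $\lambda=\log V+\log(\sigma^2/\|y-Py\|^2)$ is a sum of two independent terms. Thus $p_1$ is at most the maximum of the density of $\log V$, which is at most $C\sqrt k$. Under $\mathbb Q$, the variable $R^2$ is $\mathrm{Beta}(k/2,d/2)$, so
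\[
p_0(\lambda)=\frac{R^k(1-R^2)^{d/2}}{\mathrm B(k/2,d/2)}\ge c\,H^{1/2}R^k(1-R^2)^{d/2}.
\]
Here we used Stirling's formula in the form $\mathrm B(k/2,d/2)\asymp H^{-1/2}\sqrt{n/(kd)}$. Under the true law, $(1-R^2)^{d/2}\ge1/2$ w.h.p., and then $p_1/p_0\le C\sqrt k\,n!/F_\ML(\theta)$. Since the MLE is correct with $\mathbb Q$-probability $1/n!$, we conclude that
\[
\Pr\{\Piml=\Pi^*\text{ and }F_\ML(\theta)>e^m\}\le C\sqrt k\,e^{-m}+o(1)=o(1).
\]
With~\eqref{mlclt}, this proves the upper bound if $Z\to-\infty$. Otherwise~\eqref{C1} holds. If $k<n/3$, then $\mu\to0$ and we are again done. If $k\ge n/3$, then by Lemma~\ref{lem:local}(b), success also requires $\Ord((1-\delta)t)$, up to probability $o(1)$. Lemma~\ref{lem:order} then bounds the success probability by $e^{-(1-\delta)\mu}\Phi(Z)+o(1)$, for every $\delta\in(0,1/2)$. \qed

\subsection{Proof of Theorem~\ref{thm:approx}}

\subsubsection{Proof of part (a)}
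Condition~\eqref{C1} holds and $n\sigma\to0$. By~\eqref{truestar}, $F_*(\theta)\le\exp(-2n^{1/3})$ w.h.p. Lemma~\ref{lem:loc} then shows that $\Pi=\Pinw^\top$ satisfies $\|\Pi\theta-\theta\|\le2r$ w.h.p., where $nr\to0$.

Let $u=n^{-3/2}(nr)^{2/3}$. At most $4r^2/u^2=4n(nr)^{2/3}$ coordinates of $\Pi\theta-\theta$ exceed $u$ in size. Every other index moved by $\Pi$ belongs to a pair with $|\theta_i-\theta_j|\le u$. By~\eqref{gaps}, there are $O_P(n(nr)^{2/3})$ such indices. \qed

\subsubsection{Proof of part (b)}
By monotonicity, we may take $s=e^{-\delta n/k}s_*$. Then~\eqref{C1} holds, and $n\sigma\le K(K/n)^{d/n}\to0$. We use the prior and the notation of Section~\ref{sec:conv}.

Given $(y,A)$, draw $\Pi'$ with probability proportional to $\ell(\Pi'y)$. This is a draw from the posterior, expressed relative to the truth. In particular, $(\Pi'y,A)$ has the same law as $(y,A)$. Lemmas~\ref{lem:true} and~\ref{lem:info} therefore show that w.h.p.
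\begin{align}
F_*(\Pi'\theta)\le z:=e^{\delta n/2+n^{2/3}}\qquad\text{and}\qquad\ell(\Pi'y)\le n!\,e^{-\delta n/2+n^{2/3}}. \label{sample}
\end{align}
Let $\bar\ell=\frac1{n!}\sum_\Pi\ell(\Pi y)$. By the symmetry of $\mathbb Q$,
\[
\Pr\{\bar\ell<1/n\}=\EE_{\mathbb Q}\big[\bar\ell\,\mathbf 1\{\bar\ell<1/n\}\big]\le1/n.
\]
Fix $\zeta>0$, and let $\Sset$ be the set of permutations with at least $\zeta n$ fixed points. Let $N$ be the number of $\Pi\in\Sset$ with $F_*(\Pi\theta)\le z$. When $\bar\ell\ge1/n$, the conditional probability that $\Pi'$ lies in $\Sset$ and satisfies~\eqref{sample} is at most $nNe^{-\delta n/2+n^{2/3}}$.

We claim that $N\le e^{\delta n/4}$ w.h.p. Fix $\eta\in(0,1)$ with $2\sqrt\eta\le\delta/8$, and consider three ranges of $\gamma_\Pi$.
\begin{itemize}
\item For $\gamma_\Pi>\epsilon_0$, the bound~\eqref{farstar} tends to zero, because $|\Sset|/n!\le1/\lceil\zeta n\rceil!$.
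\item The range $\eta/n<\gamma_\Pi\le\epsilon_0$ is covered by $O(\log n)$ dyadic intervals. For each of them, the bound~\eqref{near} is at most $z(2C_0/\eta)^nn^{-d/16}$. This is below $e^{-n}$ for large $n$, because $d\log n/n\to\infty$.
\item By Lemma~\ref{lem:angle}(a) with $h=\sqrt\eta/n$, the expected number of all $\Pi$ with $\gamma_\Pi\le\eta/n$ is at most $2e^{2\sqrt\eta\,n}\le2e^{\delta n/8}$.
\end{itemize}
The claim follows by Markov's inequality. Hence $\Pr\{\Pi'\in\Sset\}\to0$ for every $\zeta>0$, and $\Pi'$ has $o(n)$ fixed points in expectation.

Let $q_{ij}$ be the posterior probability that the true permutation maps $i$ to $j$. The expected number of fixed points of $\Pi'$ equals $\EE\sum_{i,j}q_{ij}^2$. For any estimator $\widehat\pi$, the expected number of correct matches under the prior is
\[
\EE\sum_iq_{i\widehat\pi(i)}\le\Big(n\,\EE\sum_{i,j}q_{ij}^2\Big)^{1/2}=o(n).
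\]
By~\eqref{prior}, the prior gives mass $1-o(1)$ to parameters with $\snr\ge s$. One of these parameters therefore has the required property. \qed

\section{Discussion}
Corollary~\ref{cor:main} settles the minimax probability of exact recovery for Gaussian designs in every dimension $d<n$. The results are asymptotic, and we have not determined the rate at which the error probability decays far above the threshold. We have also not described the MLE inside its own window when $n-d$ is bounded, or approximate recovery inside the window left by Theorem~\ref{thm:approx}.

Our proofs rely on rotation invariance, so other designs would need new arguments. Finally, the estimator~\eqref{nw} searches over all permutations. We do not know whether its performance can be approached in polynomial time when $d$ grows.

\appendix

\section{Auxiliary results}

\subsection{Gaussian matrices}\label{app:gauss}
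Let $G$ be an $m\times p$ standard Gaussian matrix with $1\le p<m$. We use three standard facts.

First, all singular values of $G$ lie in $[\sqrt m-\sqrt p-u,\ \sqrt m+\sqrt p+u]$, except with probability $2e^{-u^2/2}$~\cite[Theorem~II.13]{DS}.

Second, $\det(G^\top G)$ is distributed as a product of independent variables $\chi^2_j$ with $m-p<j\le m$~\cite[Section~3.2]{Mui}. Since $\log(\chi^2_j/j)$ has mean and variance $O(1/j)$, it follows that $\log\det(G^\top G)=\log\frac{m!}{(m-p)!}+O_P(\log m)$.

Third, for a fixed unit vector $v$,
\begin{align}
\big(\mathrm{dist}(v,\mathrm{range}(G))^2,\ \|G^\dagger v\|^2\big)\stackrel{d}{=}\Big(\beta,\ \frac{1-\beta}{\chi}\Big), \label{wishart}
\end{align}
where $\beta\sim\mathrm{Beta}(\frac{m-p}2,\frac p2)$ and $\chi\sim\chi^2_{m-p+1}$ are independent. Indeed, $G=O(G^\top G)^{1/2}$, where $O$ is a uniformly random orthonormal frame independent of $G^\top G$. Moreover, $\|u\|^2/(u^\top(G^\top G)^{-1}u)\sim\chi^2_{m-p+1}$ for each fixed $u\ne0$~\cite[Section~3.2]{Mui}. Now take $u=O^\top v$.

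\subsection{Lower tails of the scores}

\begin{lemma}\label{lem:ball}
Let $v$ be a unit vector that depends only on $(a,g)$, and let $\widetilde\gamma$ be its distance from the line spanned by $a$. For all $z>0$:
\begin{enumerate}
\item[(a)] $\Pr\{F_\ML(v)\le z\mid a,g\}\le z/(n!\,\widetilde\gamma^k)$.
\item[(b)] $\Pr\{F_*(v)\le z,\ \|A\|\le3\sqrt n\mid a,g\}\le n^Cz/(n!\,\widetilde\gamma^n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d=1$, then $R(v)=\widetilde\gamma$. Part~(a) is then immediate, and~(b) follows from~\eqref{compare}.

Let $d\ge2$. Let the columns of $O$ form an orthonormal basis of $a^\perp$. Given $(a,g)$, the matrix $G=O^\top B$ is standard Gaussian of size $(n-1)\times(d-1)$. Eliminating the first coefficient from the least squares problem shows that $R(v)=\mathrm{dist}(O^\top v,\mathrm{range}(G))$, and that the last $d-1$ coordinates of $A^\dagger v$ form the vector $G^\dagger O^\top v$. By~\eqref{wishart},
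\[
R(v)^2=\widetilde\gamma^2\beta,\qquad X(v)^2\ge n\widetilde\gamma^2(1-\beta)/\chi,
\]
where $\beta\sim\mathrm{Beta}(\frac k2,\frac{d-1}2)$ and $\chi\sim\chi^2_{k+1}$ are independent.

Put $\psi(\beta)=\beta^{k/2}(1-\beta)^{(d-1)/2}$. We claim that
\begin{align}
\Pr\{\psi(\beta)\le u\}\le u/\max\psi\le H^{1/2}u. \label{logconc}
\end{align}
The first inequality is a known property of log-concave densities~\cite{LV}, and we include its short proof. The variable $\log\frac\beta{1-\beta}$ has a log-concave density $q$ that is proportional to $\psi(\beta)$. Let $\lambda_0$ be its mode. For $\lambda_1>\lambda_0$ and $x\ge0$, log-concavity gives $q(\lambda_1+x)/q(\lambda_1)\le q(\lambda_0+x)/q(\lambda_0)$. So the mass to the right of $\lambda_1$ is at most $q(\lambda_1)/q(\lambda_0)$ times the mass to the right of $\lambda_0$. Adding the corresponding bound on the left proves the first inequality. The second holds because
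\[
(\max\psi)^{-2}=\frac{(n-1)^{n-1}}{k^k(d-1)^{d-1}}\le H.
\]

Since $F_\ML(v)\ge n!\,H^{1/2}\widetilde\gamma^k\psi(\beta)$, part~(a) follows from~\eqref{logconc}. For~(b), we apply the bound $X(v)\ge1/5$ from~\eqref{compare} to one of the $d$ factors $X(v)$. This gives
\[
F_*(v)\ge\tfrac15\,n!\,H^{1/2}M\,\widetilde\gamma^{\,n-1}\,\psi(\beta)\,(n/\chi)^{(d-1)/2}.
\]
Applying~\eqref{logconc} conditionally on $\chi$, we bound the probability in~(b) by
\[
\frac{5z}{n!\,M\,\widetilde\gamma^{\,n-1}}\,\EE\Big[\Big(\frac\chi n\Big)^{(d-1)/2}\Big]=\frac{5z}{n!\,M\,\widetilde\gamma^{\,n-1}}\Big(\frac2n\Big)^{(d-1)/2}\frac{\Gamma(n/2)}{\Gamma((k+1)/2)}.
\]
By Stirling's formula, the product of the last two factors is at most $n^C(n/k)^{k/2}e^{-d/2}=n^CM$.
\end{proof}

\subsection{Angles between a random vector and its permutations}

\begin{lemma}\label{lem:angle}
Let $\theta$ be uniform on the unit sphere of $\real^n$, and recall that $\epsilon_0=n^{-1/16}$.
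\begin{enumerate}
\item[(a)] For $0<\epsilon\le h\le1$, we have $\EE\,\#\{\Pi:\gamma_\Pi\le\epsilon\}\le2(1+\epsilon^2/h^2)^{n/2}(1+nh)^n$.
\item[(b)] For every $\Sset\subseteq\Perm$,
\[
\frac1{n!}\sum_{\Pi\in\Sset}\EE\big[\gamma_\Pi^{-n}\mathbf 1\{\gamma_\Pi>\epsilon_0\}\big]\le(|\Sset|/n!)^{1/2}\exp(Cn^{1/4}\log n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For an invertible matrix $T$, computing the volume of $\{x:\|Tx\|\le1\}$ in polar coordinates gives $\EE\|T\theta\|^{-n}=1/|\det T|$. Let $\mathsf c(\Pi)$ be the number of cycles of $\Pi$, including fixed points, and let $|\alpha|<1$. A cycle of length $j$ contributes the factor $1-\alpha^j\ge1-|\alpha|$ to $|\det(\Pi-\alpha I)|$. Hence
\begin{align}
\EE\|(\Pi-\alpha I)\theta\|^{-n}\le(1-|\alpha|)^{-\mathsf c(\Pi)}. \label{cyc}
\end{align}
With $\tau=\ip{\Pi\theta}\theta$, we also use the identities
\[
\|(\Pi-\alpha I)\theta\|^2=\gamma_\Pi^2+(\alpha-\tau)^2,\qquad\sum_{\Pi\in\Perm}x^{\mathsf c(\Pi)}=\prod_{j=0}^{n-1}(x+j).
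\]

(a) If $\gamma_\Pi\le\epsilon$, then $1-|\tau|\le\epsilon^2\le h$. One of the two values $\alpha=\pm(1-h)$ is therefore within $h$ of $\tau$. By~\eqref{cyc} and Markov's inequality,
\[
\Pr\{\gamma_\Pi\le\epsilon\}\le2(\epsilon^2+h^2)^{n/2}h^{-\mathsf c(\Pi)}.
\]
The sum over $\Pi$ equals $2(1+\epsilon^2/h^2)^{n/2}\prod_{j=0}^{n-1}(1+jh)$.

(b) Suppose that $\gamma_\Pi>\epsilon_0$, and round $\tau$ toward zero to a multiple $\alpha$ of $1/n$. Then $1-|\alpha|\ge\epsilon_0^2/2$, and
\[
\|(\Pi-\alpha I)\theta\|^n\le\gamma_\Pi^n\big(1+(n\epsilon_0)^{-2}\big)^{n/2}\le2\gamma_\Pi^n.
\]
Summing~\eqref{cyc} over the at most $2n$ possible values of $\alpha$ gives
\[
\EE\big[\gamma_\Pi^{-n}\mathbf 1\{\gamma_\Pi>\epsilon_0\}\big]\le4n\,x^{\mathsf c(\Pi)},\qquad x:=2n^{1/8}.
\]
The claim now follows from the Cauchy--Schwarz inequality and the bound
\[
\frac1{n!}\sum_{\Pi\in\Perm}x^{2\mathsf c(\Pi)}=\prod_{j=1}^n\Big(1+\frac{x^2-1}j\Big)\le\exp\big(x^2(1+\log n)\big).\qedhere
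\]
\end{proof}

\section{Proof of Lemma~\ref{lem:order}}\label{app:order}
For orthogonal $O$, the map $(A,g)\mapsto(OA,Og)$ preserves the law of $(A,g)$. It fixes $U$, $V$, $F_\ML(\theta)$ and $F_*(\theta)$, and sends $(\theta,\omega)$ to $(O\theta,O\omega)$. Conditionally on these four statistics, $(\theta,\omega)$ is therefore a uniformly random orthonormal pair. This proves the independence.

Let $b$ and $b'$ be independent standard Gaussian vectors in $\real^n$. We show that for every sequence $u>0$,
\begin{align}
\Pr\{b-ub'\text{ is ordered like }b\}=e^{-n^2u/(2\pi)}+o(1). \label{poisson}
\end{align}
The event shrinks as $u$ grows, so it suffices to treat bounded $n^2u$. Let $I_{ij}$ indicate that the pair $\{i,j\}$ is reversed. Then $\EE I_{ij}=\arctan(u)/\pi$, and $I_{ij}$ is independent of the family of indicators of pairs disjoint from $\{i,j\}$. A reversal requires $|b_i-b_j|\le u|b_i'-b_j'|$. Conditioning on $b'$ and $b_1$ therefore gives $\EE[I_{12}I_{13}]\le Cu^2$.

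The Chen--Stein bound~\cite[Theorem~1]{AGG} states that $\Pr\{\sum I_{ij}=0\}$ differs from $\exp(-\sum\EE I_{ij})$ by at most the sum of two terms. The first is the sum of $\EE I_e\,\EE I_{e'}$ over intersecting pairs $e,e'$, and the second is the sum of $\EE[I_eI_{e'}]$ over distinct intersecting pairs. Both are $O(n^3u^2)=o(1)$, which proves~\eqref{poisson}.

Finally, realize $(\theta,\omega)$ as $\theta=b/\|b\|$ and $\omega=b'_\perp/\|b'_\perp\|$, where $b'_\perp=b'-\ip{b'}\theta\theta$. W.h.p., $\theta-u\omega$ is a positive multiple of $b-u'b'$, where
\[
u'=\frac{u\|b\|}{\|b'_\perp\|+u\ip{b'}\theta}=u\,(1+o_P(1)).
\]
The lemma follows from~\eqref{poisson} and the monotonicity of the event in $u$. \qed

\end{document}
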